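\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\rz{{\mathbf{Z}}}
\newcommand\rqq{{\mathbf{Q}}}
\newcommand\rc{{\mathbf{C}}}
\newcommand\rd{{\mathbf{D}}}
\newcommand\rl{{\mathbf{L}}}
\newcommand\sO{{\mathcal O}}
\newcommand\sT{{\mathcal T}}
\newcommand\Ab{{\rm Ab}}
\newcommand\Hom{{\rm Hom}}
\newcommand\End{{\rm End}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Nrd{{\rm Nrd}}
\newcommand\Cl{{\rm Cl}}
\newcommand\FM{{\rm FM}}
\newcommand\EU{{\rm EU}}
\newcommand\Hy{{\mathbf H}}
\newcommand\wh{\widehat}

\title[Fourier--Mukai partners of abelian varieties]
{A local-global classification of the Fourier--Mukai partners of abelian varieties}
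\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fourier--Mukai partners of every abelian variety over an algebraically closed field of any characteristic.
They arise by dualizing a direct summand at finitely many primes and twisting by elements that satisfy an explicit condition
at the factors of Albert type III and IV. If there are no such factors, we deduce that $A$ and $B$ are derived equivalent
as soon as $A\times\wh A$ and $B\times \wh B$ are isomorphic, and that any smooth projective factor can be cancelled from a
derived equivalence. We also obtain a class number formula for the number of partners.
\end{abstract}

\maketitle

\section{Introduction}

Mukai proved that an abelian variety $A$ and its dual $\wh A$ have equivalent derived categories \cite{Muk}.
This raises the problem of finding all the varieties that are derived equivalent to $A$, that is, its Fourier--Mukai partners.
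They are abelian varieties, by Huybrechts--Nieper-Wi{\ss}kirchen over $\rc$ \cite{HN} and by Kurama in general \cite{Ku}.
Polishchuk \cite{Po} and Orlov \cite{Or} show that $B$ is a partner of $A$ exactly when there is a \emph{symplectic} isomorphism
between $A\times \wh A$ and $B\times \wh B$, and Orlov deduces that the set $\FM(A)$ of isomorphism classes of partners is finite.

This criterion asks for an integral solution of a system of quadratic equations, and it does not say which $B$ occur.
Orlov lists the partners when $\End(A)=\rz$ (\cite[\S 4]{Or}; see also \cite{LT}).
For complex abelian surfaces one can use the transcendental lattice, as Hosono--Lian--Oguiso--Yau do in \cite{HLOY},
and Jiang--Li--Lu have recently studied supersingular abelian varieties \cite{JLL}.
We know of no description of $\FM(A)$ for a general endomorphism ring.
In this paper we give one, with no restriction on the dimension, the endomorphism ring or the characteristic.

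To state it, let $\Ab_\ell$ be the idempotent completion of the category of abelian varieties with morphisms $\Hom(A,B)\otimes\rz_\ell$.
Here $\ell$ is any prime, possibly the characteristic. We write $A_\ell$ for the object of $\Ab_\ell$ defined by $A$.
It is often decomposable, even when $A$ is simple. Write
$$R\;:=\;\End(A)\otimes\rqq\;=\;\prod_i M_{m_i}(D_i),$$
where $D_i$ is a division algebra with center $Z_i$, and let $F_i$ be the maximal totally real subfield of $Z_i$.
We say that an element $u=(u_i)$ of $(R\otimes\rqq_\ell)^\times$ is \emph{special} if the following hold, where $\Nrd$ is the reduced norm:
\begin{enumerate}
\item[$(S_1).$] if $D_i$ has Albert type IV, then $\Nrd(u_i)$ lies in $F_i\otimes\rqq_\ell$;
\item[$(S_2).$] if $D_i$ has Albert type III and $m_i\geq 2$, then $\Nrd(u_i)$ is a square in $F_i\otimes \rqq_\ell$;
\item[$(S_3).$] if $D_i$ has Albert type III and $m_i=1$, then $u_i$ is central.
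\end{enumerate}
There is no condition at the factors of type I and II.

\begin{theorem}\label{main1}
Let $A$ and $B$ be abelian varieties over an algebraically closed field. Then $\rd(A)\simeq\rd(B)$ if and only if there is a
quasi-isogeny $\varphi:B\to A$ with the following property. For every prime $\ell$ there exist a decomposition $A_\ell=P\oplus Q$,
a symmetric quasi-isomorphism $\mu:\wh Q\to Q$, a special element $u$ and an isomorphism $\psi:P\oplus\wh Q\to B_\ell$ such that
$$\varphi\circ\psi\;=\;u\circ(1_P\oplus\mu).$$
Moreover, every collection of data $(P,Q,\mu,u)$ with $Q=0$ and $u=1$ for almost all $\ell$ comes from a partner of $A$.
\end{theorem}

Thus the partners are built from choices that are made independently at each prime.
As a first application, we find that the symplectic condition of Polishchuk and Orlov can often be dropped.

\begin{theorem}\label{main2}
Let $A$ and $B$ be abelian varieties over an algebraically closed field, and suppose that $A$ has no simple factor of type {\rm III} or {\rm IV}.
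Then the following are equivalent:
\begin{enumerate}
\item[(i).] $\rd(A)\simeq\rd(B)$;
\item[(ii).] the abelian varieties $A\times\wh A$ and $B\times\wh B$ are isomorphic;
\item[(iii).] $A_\ell\oplus\wh A_\ell\simeq B_\ell\oplus\wh B_\ell$ for every prime $\ell$;
\item[(iv).] $\rd(A^n)\simeq\rd(B^n)$ for some $n\geq1$;
\item[(v).] $\rd(A\times X)\simeq\rd(B\times X)$ for some smooth projective variety $X$.
\end{enumerate}
For arbitrary $A$, conditions {\rm (iii)} and {\rm (iv)} are equivalent, and each of the other three implies them.
\end{theorem}

Neither type can be allowed in the first statement (Remark \ref{sharp}).
It follows from the theorem that $\rl$-equivalent complex abelian varieties without factors of these types are derived equivalent (Corollary \ref{Leq}).
This extends a result of Efimov for the case $\End(A)=\rz$ \cite{Ef}. The opposite implication is false, by \cite{Ef} and \cite{IMOU}.

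The proof of Theorem \ref{main1} compares two normal forms of a symplectic isomorphism.
Over $\rqq$, positivity shows that it comes from a quasi-isogeny, up to triangular automorphisms.
Over $\rz_\ell$, the Krull--Schmidt property shows that it comes from dualizing a direct summand, again up to triangular automorphisms.
In the other direction, triangular automorphisms can be approximated at finitely many primes at once.
This is the usual proof of strong approximation for hyperbolic forms, in the tradition of Eichler and Kneser (\emph{cf}. \cite{Ba} and \cite[Ch. 7]{PR}).
What remains is to decide which diagonal automorphisms are products of triangular ones.
The answer is the group generated by the symmetric elements, which plays the same role in the work of Dieudonn\'e \cite{Di} and Wall \cite{Wa}
on unitary groups over division rings. Over $\rqq_\ell$ it is the group of special elements.

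In the last section we count the partners. Theorem \ref{count} expresses $|\FM(A)|$ as a sum of orders of explicit subgroups of class groups,
provided that no simple factor of type III has multiplicity one. Here are two cases of that formula.

\begin{theorem}\label{main3}
Let $A$ be an abelian variety over an algebraically closed field and let $m\geq 1$.
\begin{enumerate}
\item[(i).] Suppose that $\End(A)$ is the ring of integers of a totally real field $F$. Let $s$ be the number of primes of $F$ that divide
the ideal $\Hom(\wh A,A)\cdot\Hom(A,\wh A)$. Then
$$|\FM(A^m)|\;=\;(m+1)^s\,|\Cl(F)|.$$
\item[(ii).] Suppose that $A$ is principally polarized and that $\End(A)$ is the ring of integers of a CM field $Z$ with maximal totally real subfield $F$.
Then $|\FM(A^m)|$ is the order of the image of $\Cl(F)$ in $\Cl(Z)$.
\end{enumerate}
\end{theorem}

\noindent For $F=\rqq$ and $m=1$, the first formula is Orlov's.

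\subsection*{Notation}
The ground field $k$ is algebraically closed, and $\rd(X)$ is the $k$-linear bounded derived category of coherent sheaves on $X$.
A \emph{quasi-morphism} of abelian varieties, or of objects of $\Ab_\ell$, is an element of $\Hom\otimes\rqq$.
An invertible one is a \emph{quasi-isomorphism}, or a \emph{quasi-isogeny} in the case of abelian varieties.

\section{Background material}

\subsection{Symplectic isomorphisms}
We write $\wh f$ for the dual of a morphism $f$, and we identify an abelian variety with its double dual so that polarizations are symmetric.
Duality extends to $\Ab_\ell$ and to quasi-morphisms.

If $M$ is an abelian variety or an object of $\Ab_\ell$, we set $\Hy(M):=M\oplus\wh M$.
To a quasi-morphism $f:\Hy(M)\to\Hy(N)$ we attach $f^\sharp:\Hy(N)\to\Hy(M)$ by the rule
$$f=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad
f^\sharp=\begin{pmatrix}\wh\delta&-\wh\beta\\ -\wh\gamma&\wh\alpha\end{pmatrix}.$$
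We call $\alpha:M\to N$ the \emph{first entry} of $f$. We say that $f$ is \emph{symplectic} if it is invertible with inverse $f^\sharp$.
In this case
\begin{equation}\label{symm}
\wh\alpha\gamma=\wh\gamma\alpha\qquad\mbox{and}\qquad \alpha\wh\beta=\beta\wh\alpha.
\end{equation}
For instance, a quasi-isomorphism $v:M\to N$ gives the symplectic map $\Hy(v):=v\oplus\wh v^{\,-1}$.

\begin{theorem}[Polishchuk \cite{Po}, Orlov \cite{Or}]\label{PO}
Two abelian varieties $A$ and $B$ over $k$ are derived equivalent if and only if there is a symplectic isomorphism of abelian varieties
$\Hy(B)\to\Hy(A)$.
\end{theorem}

\subsection{Localization at a prime}\label{loc}
Endomorphism rings in $\Ab_\ell$ are finite $\rz_\ell$-algebras, so $\Ab_\ell$ is a Krull--Schmidt category (\emph{cf}. \cite{Kr}).
Hence every object is a finite sum of indecomposable objects, unique up to order and isomorphism, and direct summands can be cancelled.
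The \emph{length} of an object is the number of its indecomposable summands. It is preserved by duality.

The \emph{radical} is the ideal of morphisms none of whose components between indecomposable summands is invertible.
If $r$ is a radical endomorphism, then $1-r$ is invertible.
By Gaussian elimination, every morphism is the direct sum of an isomorphism and a radical morphism, for suitable decompositions of its source and target.

A quasi-isogeny is an isomorphism in $\Ab_\ell$ for almost all $\ell$. It is an isomorphism of abelian varieties precisely when this holds for all $\ell$.

\begin{lemma}\label{glue}
Let $A$ be an abelian variety and let $\Sigma$ be a finite set of primes. For $\ell\in\Sigma$ let $v_\ell:M_\ell\to A_\ell$ be a quasi-isomorphism in $\Ab_\ell$.
Then there is a quasi-isogeny $\varphi:B\to A$, which is an isomorphism at the primes outside $\Sigma$, such that
$\varphi^{-1}v_\ell:M_\ell\to B_\ell$ is an isomorphism for all $\ell\in\Sigma$.
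\end{lemma}

\begin{proof}
The functor $A\mapsto A[\ell^\infty]$ extends to $\Ab_\ell$. A homomorphism of abelian varieties that kills the $\ell$-torsion subgroup scheme is divisible by $\ell$.
Hence a quasi-morphism in $\Ab_\ell$ is a morphism as soon as it induces a morphism of $\ell$-divisible groups.

Choose an integer $N$ with prime factors in $\Sigma$ such that each $Nv_\ell^{-1}$ is a morphism.
It induces an isogeny of $\ell$-divisible groups, with finite kernel $G_\ell\subset A[\ell^\infty]$.
Let $\pi:A\to B$ be the quotient by $\prod_\ell G_\ell$ and set $\varphi:=N\pi^{-1}$.
Then $\varphi^{-1}v_\ell=\pi\circ(Nv_\ell^{-1})^{-1}$ induces an isomorphism of $\ell$-divisible groups, so both this map and its inverse are morphisms.
\end{proof}

\begin{lemma}\label{localcond}
Two objects $M$ and $N$ of $\Ab_\ell$ satisfy $M\oplus\wh M\simeq N\oplus\wh N$ if and only if there is a decomposition $M=P\oplus Q$ with $N\simeq P\oplus\wh Q$.
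\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, write $M=P\oplus Q$ and $N\simeq P\oplus Q'$, where $Q$ and $Q'$ have no indecomposable summand in common.
Cancelling $P\oplus\wh P$ gives $Q\oplus\wh Q\simeq Q'\oplus\wh{Q'}$. Hence $Q'$ is a summand of $\wh Q$, and the two have the same length.
\end{proof}

\subsection{Endomorphism algebras}\label{alg}
Choose an isogeny from $A$ to a product $\prod_iA_i^{m_i}$ of powers of pairwise non-isogenous simple abelian varieties, and a polarization on each $A_i$.
Let $\lambda$ be the resulting polarization of $A$ and let $\dagger$ be its Rosati involution on $R$.
It acts on each factor $M_{m_i}(D_i)$ by conjugate transposition.
By Albert's classification \cite[\S 21]{Mum}, it is of orthogonal type on the factors of type I and II, of symplectic type on those of type III,
and of the second kind on those of type IV. In type III the algebra $D_i$ is a totally definite quaternion algebra over $F_i$, with its canonical involution.

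We need three classical facts about a division algebra $\Delta$ of finite dimension over $\rqq_\ell$.
\begin{enumerate}
\item[$(L_1).$] For $n\geq 1$, the kernel of $\Nrd$ on ${\rm GL}_n(\Delta)$ is the commutator subgroup (Nakayama--Matsushima, \cite[\S 1.4]{PR}).
\item[$(L_2).$] For $n\geq2$, a non-central normal subgroup of ${\rm GL}_n(\Delta)$ contains the commutator subgroup (\cite[Ch. II]{Di}).
\item[$(L_3).$] If $\Delta$ has a $\rqq_\ell$-linear involution of the second kind, then it is commutative (\cite[Ch. 10, \S 2]{Sc}).
\end{enumerate}

\subsection{Genera and class groups}\label{genera}
The \emph{genus} of an abelian variety $B$ is the set of isomorphism classes of those $B'$ with $B'_\ell\simeq B_\ell$ for all $\ell$.
Such a $B'$ is isogenous to $B$, since isomorphisms form an open subset of $\Hom(B',B)\otimes\rz_\ell$.
Choose a quasi-isogeny $\varphi:B'\to B$ and isomorphisms $\chi_\ell:B_\ell\to B'_\ell$.
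Then $(\varphi\chi_\ell)_\ell$ is a finite id\`ele of $R_B:=\End(B)\otimes\rqq$.
By Lemma \ref{glue}, this identifies the genus with the set of double cosets of finite id\`eles modulo $R_B^\times$ on the left and $\prod_\ell\Aut(B_\ell)$ on the right.

Let $J$ be the group of finite id\`eles of the center of $R_B$, and set
$$\Cl(B)\;:=\;J\,\Big/\,\Nrd(R_B^\times)\prod_\ell\Nrd\big(\Aut(B_\ell)\big).$$
The product over $\ell$ is open in $J$, and $\Nrd(R_B^\times)$ contains the totally positive elements of the center by the Hasse--Schilling--Maass theorem.
Thus $\Cl(B)$ is a quotient of a product of ray class groups, and it is finite.

\begin{theorem}[Eichler; see \cite{Fr}]\label{eichler}
If no simple factor of $R_B$ is a totally definite quaternion algebra, then $\Nrd$ induces a bijection from the above set of double cosets onto $\Cl(B)$.
\end{theorem}

\section{Elementary automorphisms}

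Let $M$ be an abelian variety or an object of $\Ab_\ell$. For symmetric quasi-morphisms $b:\wh M\to M$ and $c:M\to\wh M$, the maps
$$n^+(b):=\begin{pmatrix}1&b\\0&1\end{pmatrix}\qquad\mbox{and}\qquad n^-(c):=\begin{pmatrix}1&0\\c&1\end{pmatrix}$$
are symplectic. We write $\EU(M)$ for the group they generate, and we call its elements \emph{elementary}.
The coefficients are rational for $\EU(A)$, and they lie in $\rqq_\ell$ for $\EU(A_\ell)$.
For every quasi-isomorphism $v:M\to N$ we have
\begin{equation}\label{conj}
\Hy(v)\,\EU(M)\,\Hy(v)^{-1}=\EU(N).
\end{equation}

Given a decomposition $M=P\oplus Q$, the \emph{partial duality}
$$s_Q:\Hy(P\oplus Q)\longrightarrow\Hy(P\oplus\wh Q)$$
is the identity on $\Hy(P)$ and the map $(x,\xi)\mapsto(\xi,-x)$ from $Q\oplus\wh Q$ to $\wh Q\oplus Q$.
It is a symplectic isomorphism.

\begin{lemma}\label{formulas}
\begin{enumerate}
\item[(i).] If $f:\Hy(M)\to\Hy(N)$ is symplectic and its first entry $\alpha$ is a quasi-isomorphism, then
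$$f\;=\;n^-(\gamma\alpha^{-1})\,\Hy(\alpha)\,n^+(\alpha^{-1}\beta)\;\in\;\EU(N)\,\Hy(\alpha).$$
\item[(ii).] If $M=P\oplus Q$ and $\mu:\wh Q\to Q$ is a symmetric quasi-isomorphism, then $\Hy(1_P\oplus\mu)\,s_Q$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{symm}, both $\gamma\alpha^{-1}$ and $\alpha^{-1}\beta$ are symmetric.
The map $n^-(-\gamma\alpha^{-1})\,f\,n^+(-\alpha^{-1}\beta)$ is symplectic and diagonal, with first entry $\alpha$, so it equals $\Hy(\alpha)$.
Together with \eqref{conj}, this proves (i). For (ii), multiplying matrices gives
\begin{equation*}
\Hy(1_P\oplus\mu)\,s_Q\;=\;n^+(0\oplus\mu)\;n^-(0\oplus-\mu^{-1})\;n^+(0\oplus\mu).\qedhere
\end{equation*}
\end{proof}

\noindent We now give the two normal forms, starting with the rational one.

\begin{prop}\label{rational}
Let $A$ and $B$ be abelian varieties and let $f:\Hy(B)\to\Hy(A)$ be a symplectic isomorphism.
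Then $f\in\EU(A)\,\Hy(\varphi)$ for some quasi-isogeny $\varphi:B\to A$.
\end{prop}

\begin{proof}
Choose polarizations $\lambda_A$ and $\lambda_B$. For a quasi-morphism $x:B\to A$ put $x^\dagger:=\lambda_B^{-1}\wh x\lambda_A$,
and set $c:=\lambda_A^{-1}\gamma$. The first relation of \eqref{symm} becomes $\alpha^\dagger c=c^\dagger\alpha$.
Hence, for a variable $t$,
$$(\alpha^\dagger-tc^\dagger)(\alpha+tc)\;=\;\alpha^\dagger\alpha-t^2c^\dagger c.$$
Let $\Pi(t)\in\rqq[t]$ be the determinant of left multiplication by this element on $\End(B)\otimes\rqq$.

An integral multiple of $(\alpha,c):B\to A\times A$ is a homomorphism with finite kernel.
Therefore $\wh\alpha\lambda_A\alpha+\wh c\lambda_Ac$ is a positive rational multiple of a polarization of $B$, and $\alpha^\dagger\alpha+c^\dagger c$ is invertible.
Thus $\Pi(\sqrt{-1})\neq0$, and we can choose $t\in\rqq$ with $\Pi(t)\neq0$.
Then $\varphi:=\alpha+tc$ has a left inverse. Since $\dim A=\dim B$, it is a quasi-isogeny.
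It is the first entry of $n^+(t\lambda_A^{-1})f$, and we conclude by Lemma \ref{formulas}(i).
\end{proof}

\begin{prop}\label{integral}
Let $f:\Hy(M)\to\Hy(N)$ be a symplectic isomorphism in $\Ab_\ell$. Then there is a decomposition $N=P\oplus Q$ such that the first entry of $s_Qf$
is an isomorphism $M\to P\oplus\wh Q$.
\end{prop}

\begin{proof}
Choose decompositions $M=M_1\oplus M_2$ and $N=P\oplus Q$ such that $\alpha=\alpha_1\oplus\alpha_2$, with $\alpha_1:M_1\to P$ an isomorphism and $\alpha_2:M_2\to Q$ radical.
Let $\gamma':M_2\to\wh P$ and $\gamma'':M_2\to\wh Q$ be the components of $\gamma$ on $M_2$.

The component $M_2\to\wh M_1$ of $\wh\alpha\gamma$ is $\wh\alpha_1\gamma'$, while that of $\wh\gamma\alpha$ factors through $\alpha_2$.
So \eqref{symm} shows that $\gamma'$ is radical.
The restriction of $f$ to $M_2$ has a left inverse, and its components are $0$, $\alpha_2$, $\gamma'$ and $\gamma''$.
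The first three are radical, hence $\gamma''$ has a left inverse.

Since $\Hy(M)\simeq\Hy(N)$, the objects $M$ and $N$ have the same length, and therefore so do $M_2$ and $\wh Q$. Hence $\gamma''$ is an isomorphism.
The first entry of $s_Qf$ is a triangular matrix with diagonal entries $\alpha_1$ and $\gamma''$, so it is an isomorphism too.
\end{proof}

\begin{prop}\label{approx}
Let $\Sigma$ be a finite set of primes and let $e_\ell\in\EU(A_\ell)$ for $\ell\in\Sigma$.
Then there exists $e\in\EU(A)$ that is arbitrarily close to $e_\ell$ for $\ell\in\Sigma$ and is an automorphism of $\Hy(A_\ell)$ for $\ell\notin\Sigma$.
\end{prop}

\begin{proof}
After inserting trivial factors, we can write
$$e_\ell=n^+(b_{1,\ell})\,n^-(c_{1,\ell})\cdots n^+(b_{r,\ell})\,n^-(c_{r,\ell})$$
with the same $r$ for all $\ell\in\Sigma$.
The symmetric quasi-morphisms $\wh A\to A$ form a finite-dimensional $\rqq$-vector space, and its tensor product with $\rqq_\ell$ is the space of symmetric quasi-morphisms $\wh A_\ell\to A_\ell$.
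By the Chinese remainder theorem, it contains elements $b_j$ that are close to $b_{j,\ell}$ for $\ell\in\Sigma$ and integral at all other primes.
Choose the $c_j$ in the same way, and set $e:=n^+(b_1)\,n^-(c_1)\cdots n^+(b_r)\,n^-(c_r)$.
\end{proof}

\section{FM partners of abelian varieties}

\subsection{A local-global principle}
The results of the previous section reduce the study of $\FM(A)$ to a question about one prime at a time.

\begin{prop}\label{hasse}
We have $\rd(A)\simeq\rd(B)$ if and only if there is a quasi-isogeny $\varphi:B\to A$ such that, for every prime $\ell$, there exist a decomposition $A_\ell=P\oplus Q$
and an isomorphism $\psi:P\oplus\wh Q\to B_\ell$ with
$$\Hy(\varphi\psi)\,s_Q\;\in\;\EU(A_\ell).$$
\end{prop}

\begin{proof}
Suppose that $\rd(A)\simeq\rd(B)$, and let $f:\Hy(B)\to\Hy(A)$ be the symplectic isomorphism of Theorem \ref{PO}.
By Proposition \ref{rational} we can write $f=e\,\Hy(\varphi)$ with $e\in\EU(A)$.
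Fix $\ell$ and take the decomposition $A_\ell=P\oplus Q$ of Proposition \ref{integral}. Let $\psi$ be the inverse of the first entry of $s_Qf$.
By Lemma \ref{formulas}(i), we have $s_Qf=e'\,\Hy(\psi)^{-1}$ with $e'\in\EU(P\oplus\wh Q)$.
Setting $v:=\varphi\psi$, we obtain $s_Q\,e\,\Hy(v)=e'$, and so
$$\Hy(v)\,s_Q\;=\;\big(\Hy(v)\,e'\,\Hy(v)^{-1}\big)\,e^{-1}.$$
This is elementary by \eqref{conj}.

Conversely, let $\varphi$ be as in the statement, and let $\Sigma$ be the finite set of primes at which it is not an isomorphism.
For $\ell\in\Sigma$ set $e_\ell:=\big(\Hy(\varphi\psi)s_Q\big)^{-1}$. Then
$$e_\ell\,\Hy(\varphi)\;=\;s_Q^{-1}\,\Hy(\psi)^{-1}$$
is an isomorphism $\Hy(B_\ell)\to\Hy(A_\ell)$. Isomorphisms form an open subset of the space of quasi-morphisms.
Hence, if $e\in\EU(A)$ is a close enough approximation as in Proposition \ref{approx}, then $e\,\Hy(\varphi)$ is an isomorphism at every prime.
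It is therefore a symplectic isomorphism of abelian varieties, and Theorem \ref{PO} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The local question is answered by the following proposition, which we prove in the next section.

\begin{prop}\label{local}
Let $A_\ell=P\oplus Q$ and let $v:P\oplus\wh Q\to A_\ell$ be a quasi-isomorphism.
Then $\Hy(v)\,s_Q$ is elementary if and only if $v=u\,(1_P\oplus\mu)$ for a special element $u$ and a symmetric quasi-isomorphism $\mu:\wh Q\to Q$.
\end{prop}

The first assertion of Theorem \ref{main1} is the combination of Propositions \ref{hasse} and \ref{local}.
For the second, apply Lemma \ref{glue} to the maps $u\,(1_P\oplus\mu):P\oplus\wh Q\to A_\ell$.
The resulting $B$ is a partner of $A$ by the first assertion.

\section{Recognizing elementary automorphisms}

We fix a prime $\ell$. We say that a direct summand $Q$ of $A_\ell$ is \emph{admissible} if there exists a symmetric quasi-isomorphism $\wh Q\to Q$.
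To prove Proposition \ref{local}, we first show that only admissible summands occur. We then treat the case $Q=0$.

\subsection{Admissible summands}

\begin{prop}\label{adm}
In the situation of Proposition \ref{local}, if $\Hy(v)\,s_Q$ is elementary, then $Q$ is admissible.
\end{prop}

\begin{proof}
Set $M:=P\oplus\wh Q$ and $e:=s_Q\Hy(v)$. By \eqref{conj} we have $e\in\EU(M)$.
The symplectic quasi-automorphisms of $\Hy(M)$ are the $\rqq_\ell$-points of a linear algebraic group. Let $G$ be its identity component.
It contains $e$, because the images of $n^+$ and $n^-$ are connected.

Let $\Omega\subset G$ be the non-empty open subset where the first entry is invertible.
Over $\overline{\rqq}_\ell$ we can choose $g\in\Omega\cap\Omega e^{-1}$.
As in Lemma \ref{formulas}(i), we have $g=n^-(c)\Hy(a)n^+(b)$.
Left multiplication by $n^-(c)\Hy(a)$ does not affect the invertibility of the first entry, so $n^+(b)\,e\in\Omega$.
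This is a Zariski open condition on $b$, which ranges over a vector space defined over $\rqq_\ell$.
Hence it holds for some symmetric quasi-morphism $b:\wh P\oplus Q\to P\oplus\wh Q$.

It follows that the first entry of $n^+(b)\,s_Q$ is invertible. This entry is
$$\begin{pmatrix}1_P&-b'\\0&-b''\end{pmatrix}:P\oplus Q\longrightarrow P\oplus\wh Q,$$
where $b':Q\to P$ and $b'':Q\to\wh Q$ are components of $b$.
Thus $b''$ is invertible. It is also symmetric, and we take $\mu:=(b'')^{-1}$.
\end{proof}

\subsection{Diagonal automorphisms}

\begin{prop}\label{diag}
An element $u\in(R\otimes\rqq_\ell)^\times$ is special if and only if $\Hy(u)$ is elementary.
\end{prop}

\begin{proof}
We identify $\wh A$ with $A$ through the quasi-isogeny $\lambda$ of \S\ref{alg}.
Then $\EU(A_\ell)\subset{\rm GL}_2(R\otimes\rqq_\ell)$ is generated by the matrices $n^\pm(b)$ with $b^\dagger=b$, and $\Hy(u)=u\oplus(u^\dagger)^{-1}$.
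The algebra $R\otimes\rqq_\ell$ is the product of the $\dagger$-stable algebras
$$\Lambda\;=\;M_{m_i}(D_i)\otimes_{F_i}K,$$
where $K$ runs over the completions of $F_i$ above $\ell$.
The elementary group and the group of special elements decompose accordingly. So we fix one factor $\Lambda$ and drop the index $i$.

Let $S\subset\Lambda^\times$ be the subgroup generated by the invertible elements $b$ with $b^\dagger=b$.
It is normal, because $xbx^{-1}=(xbx^\dagger)(xx^\dagger)^{-1}$.
Lemma \ref{formulas}(ii) with $P=0$, applied to $\mu=b$ and to $\mu=1$, shows that $\Hy(b)$ is elementary. Hence $\Hy(S)$ consists of elementary automorphisms.

\smallskip
\noindent\emph{Step 1.} We show that every special element $u\in\Lambda^\times$ lies in $S$.

\noindent\emph{Types I and II.} Over $\overline K$ the algebra $\Lambda$ becomes a matrix algebra and $\dagger$ becomes transposition.
By a theorem of Frobenius, every square matrix over a field is a product of two symmetric matrices.
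So the $K$-vector space of those $b$ for which both $b$ and $ub$ are symmetric contains an invertible element over $\overline K$.
Since $K$ is infinite, it contains one over $K$. Then $u=(ub)\,b^{-1}\in S$.

\noindent\emph{Type III.} If $m=1$, a special element lies in $K^\times$ and is itself symmetric. Let $m\geq2$.
For $c\in K^\times$, the matrix ${\rm diag}(c,1,\dots,1)$ is symmetric, has reduced norm $c^2$, and is not central if $c\neq1$.
By $(L_1)$ and $(L_2)$, the group $S$ contains the kernel of $\Nrd$. Hence it contains every element whose reduced norm is a square.

\noindent\emph{Type IV, with $K':=Z\otimes_FK$ a field.} By $(L_3)$ we have $\Lambda\simeq M_n(K')$, and $\dagger$ is the adjoint involution of a hermitian form.
In an orthogonal basis, the matrices ${\rm diag}(c,1,\dots,1)$ with $c\in K^\times$ are symmetric and have determinant $c$.
If $n\geq2$, then $S\supset{\rm SL}_n(K')$ by $(L_2)$. For every $n$, it follows that $S$ contains all elements with determinant in $K^\times$.

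\noindent\emph{Type IV, with $Z\otimes_FK=K\times K$.} Here $\Lambda\simeq\Lambda_1\times\Lambda_1^{\rm op}$ and $\dagger$ exchanges the factors.
The symmetric elements are the pairs $(a,a)$, and
$$(a,a)\,(b,b)\,(ba,ba)^{-1}\;=\;(aba^{-1}b^{-1},\,1).$$
By $(L_1)$, the group $S$ contains $(z,1)$ whenever $\Nrd(z)=1$.
A special element is a pair $(x,y)$ with $\Nrd(x)=\Nrd(y)$, and it equals $(xy^{-1},1)\,(y,y)$.

\smallskip
\noindent\emph{Step 2.} We show that $u$ is special if $\Hy(u)$ is elementary. For types I and II there is nothing to prove.

\noindent\emph{Type IV.} The reduced norm of $M_2(\Lambda)$ is trivial on the matrices $n^\pm(b)$.
On $\Hy(u)$ it equals $\Nrd(u)/\overline{\Nrd(u)}$, where the bar is the conjugation of $Z$ over $F$. Hence $\Nrd(u)\in K$.

\noindent\emph{Type III, $m=1$.} The symmetric elements of $\Lambda$ are those of $K$.
Thus every elementary matrix has entries in $K$, and $u$ is central.

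\noindent\emph{Type III, $m\geq2$.} The involution $\sharp$ of $M_2(\Lambda)$ is a tensor product of two involutions of symplectic type, so it is orthogonal (\cite[\S 2]{KMRT}).
The identity component $G$ of its isometry group is therefore a $K$-form of ${\rm SO}_{4m}$.
The elements $\Hy(u)$ are the $K$-points of a subgroup $L\subset G$.
Over $\overline K$, this is the stabilizer ${\rm GL}_{2m}$ of two complementary maximal isotropic subspaces, and $\Nrd$ is its determinant.

Let $\pi:\widetilde G\to G$ be the spin double cover.
The group $\pi^{-1}(L)$ is connected, and over $\overline K$ its character $\Nrd\circ\pi$ is the square of a character $\chi$.
By connectedness $\chi$ is unique, and so it is defined over $K$.
The unipotent subgroups given by $n^+$ and $n^-$ lift to $\widetilde G$ over $K$.
Hence an elementary $\Hy(u)$ equals $\pi(x)$ for some $x\in\widetilde G(K)$, and $\Nrd(u)=\chi(x)^2$.
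\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By Proposition \ref{adm}, either condition implies that $Q$ is admissible.
Let $\mu:\wh Q\to Q$ be any symmetric quasi-isomorphism, and write $v=u\,(1_P\oplus\mu)$.
Then $\Hy(v)\,s_Q=\Hy(u)\cdot\Hy(1_P\oplus\mu)\,s_Q$, and the second factor is elementary by Lemma \ref{formulas}(ii).
We conclude by Proposition \ref{diag}.
\end{proof}

\section{Cancellation}

\begin{lemma}\label{alladm}
If $A$ has no simple factor of type {\rm III} or {\rm IV}, then every direct summand $Q$ of $A_\ell$ is admissible.
\end{lemma}

\begin{proof}
Let $\varepsilon\in R\otimes\rqq_\ell$ be an idempotent with image $Q$.
The symmetric quasi-morphisms $\wh Q\to Q$ are the symmetric elements of $\varepsilon(R\otimes\rqq_\ell)\varepsilon^\dagger$.
Invertibility is a Zariski open condition on this vector space, so we may extend scalars to $\overline\rqq_\ell$.
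There $R$ becomes a product of matrix algebras with transposition.
In each factor we need a non-degenerate symmetric tensor on the image of $\varepsilon$, and such a tensor exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1.} Let $A$ be arbitrary. We show that every condition implies (iii), and that (i) implies every condition.
Condition (i) implies (ii) by Theorem \ref{PO}, and it trivially implies (iv) and (v). Clearly (ii) implies (iii).
If (iv) holds, then $(A\times\wh A)^n\simeq(B\times\wh B)^n$ by Theorem \ref{PO}, and (iii) follows by comparing multiplicities of indecomposable summands.

Suppose that (v) holds. For a smooth projective variety $Y$, let $C(Y)$ be the largest abelian variety quotient of the algebraic group
$\Aut^0(Y)_{\rm red}\times\Pic^0(Y)_{\rm red}$. This group depends only on $\rd(Y)$, by Rouquier's theorem \cite[Th\'eor\`eme 4.18]{Ro}.
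Both $\Aut^0$ and $\Pic^0$ commute with products (for the former see \cite[\S 4.2]{BSU}). Hence
$$A\times\wh A\times C(X)\;\simeq\;B\times\wh B\times C(X).$$
Cancelling $C(X)_\ell$ in $\Ab_\ell$ gives (iii).

\smallskip
\noindent\emph{Step 2.} Assume (iii). Then $A^2$ and $B^2$ are isogenous, so there is a quasi-isogeny $\varphi:B\to A$.
For every $\ell$, Lemma \ref{localcond} gives a decomposition $A_\ell=P\oplus Q$ and an isomorphism $\psi:P\oplus\wh Q\to B_\ell$.
At the primes where $\varphi$ is an isomorphism we take $Q=0$ and $\psi=\varphi^{-1}$.
If $A$ has no factor of type III or IV, then $Q$ is admissible by Lemma \ref{alladm} and all elements of $(R\otimes\rqq_\ell)^\times$ are special.
So (i) follows from Theorem \ref{main1}.

\smallskip
\noindent\emph{Step 3.} Finally we deduce (iv) from (iii) for arbitrary $A$. We keep the data of Step 2.
The objects $P\oplus\wh Q$ and $P\oplus Q$ are quasi-isomorphic, so by semisimplicity there is a quasi-isomorphism $j:\wh Q\to Q$. Then
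$$\begin{pmatrix}0&j\\ \wh j&0\end{pmatrix}:\wh Q^{\,\oplus2}\longrightarrow Q^{\oplus2}$$
is a symmetric quasi-isomorphism.
After replacing $A$ and $B$ by their squares, we may therefore assume that all $m_i\geq2$ and that $\varphi\psi=u_\ell\,(1_P\oplus\mu)$ with $\mu$ symmetric.
Here $u_\ell\in(R\otimes\rqq_\ell)^\times$, and $u_\ell=1$ for almost all $\ell$.

Identify $R_B$ with $R$ through $\varphi$, and let $h$ be the order of $\Cl(B)$.
There exist $x\in R^\times$ and $y_\ell\in\Aut(B_\ell)$ such that $\Nrd(u_\ell)^h=\Nrd(x)\,\Nrd(y_\ell)$ for all $\ell$.
On the $h$-th powers consider
$$\varphi':=(x^{-1}\varphi)\oplus\varphi^{\oplus(h-1)}\qquad\mbox{and}\qquad\psi':=(y_\ell^{-1}\psi)\oplus\psi^{\oplus(h-1)}.$$
Then $\varphi'\psi'=u'_\ell\,(1_P\oplus\mu)^{\oplus h}$ with $\Nrd(u'_\ell)=1$.
Since all multiplicities are at least two, $u'_\ell$ is special. Theorem \ref{main1} gives $\rd(A^h)\simeq\rd(B^h)$.
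\end{proof}

\begin{rmk}\label{sharp}
Derived equivalent elliptic curves are isomorphic.
If $E$ has complex multiplication by a maximal order and $E'$ is its twist by an ideal class of order two, then $E\not\simeq E'$, but $E\times E\simeq E'\times E'$ by Steinitz's theorem.
By a theorem of Deligne \cite[Theorem 3.5]{Sh}, any two supersingular elliptic curves also have isomorphic squares.
So (ii) does not imply (i) once factors of type IV, or of type III, are allowed.
\end{rmk}

Two complex varieties are \emph{$\rl$-equivalent} if the difference of their classes in $K_0({\rm Var}_\rc)$ is killed by a power of the class $\rl$ of the affine line.

\begin{cor}\label{Leq}
Let $A$ and $B$ be $\rl$-equivalent complex abelian varieties. Then $\rd(A^n)\simeq\rd(B^n)$ for some $n\geq1$.
If $A$ has no simple factor of type {\rm III} or {\rm IV}, then $\rd(A)\simeq\rd(B)$.
\end{cor}

\begin{proof}
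We start as in \cite{Ef}. By Bittner's presentation \cite{Bi} and the blow-up formula, the rule $[Y]\mapsto[H^j(Y,\rz)/{\rm tors}]$ on smooth projective varieties
defines a homomorphism $h^j$ from $K_0({\rm Var}_\rc)$ to the split Grothendieck group of integral Hodge structures of weight $j$.
It satisfies $h^{j+2}(\rl\cdot y)=h^j(y)(-1)$. Hence $H^1(A,\rz)\oplus V\simeq H^1(B,\rz)\oplus V$ for some Hodge structure $V$.

Tensoring morphisms with $\rz_\ell$ and splitting idempotents turns integral Hodge structures into a Krull--Schmidt category, in which we can cancel $V$.
Since $H^1$ is fully faithful on abelian varieties, we get $A_\ell\simeq B_\ell$ for every $\ell$. Now apply Theorem \ref{main2}.
\end{proof}

\section{Counting Fourier--Mukai partners}

Let $\sT_\ell(A)$ be the finite set of isomorphism classes of the objects $P\oplus\wh Q$, where $A_\ell=P\oplus Q$ and $Q$ is admissible.
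For almost all $\ell$, the ring $\End(A\times\wh A)\otimes\rz_\ell$ is a product of matrix rings over discrete valuation rings.
For such $\ell$, quasi-isomorphic summands of $\Hy(A_\ell)$ are isomorphic, and $\sT_\ell(A)$ has one element.
So $\sT(A):=\prod_\ell\sT_\ell(A)$ is finite. By Theorem \ref{main1}, it is the set of genera that contain a partner of $A$.

Let $B$ be an abelian variety, and let $B_\ell=P\oplus Q$ with $Q$ admissible and self-dual.
A \emph{discriminant} of $Q$ is an element $\Nrd(1_P\oplus\mu j^{-1})$, where $\mu:\wh Q\to Q$ is a symmetric quasi-isomorphism and $j:\wh Q\to Q$ is an isomorphism.
We define $\Cl_0(B)\subset\Cl(B)$ to be the subgroup generated by all discriminants and by the reduced norms of all special elements, as $\ell$ varies.
Reduced norms are surjective over $\ell$-adic fields, so $\Cl_0(B)=\Cl(B)$ when $B$ has no factor of type III or IV.

\begin{theorem}\label{count}
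Suppose that no simple factor of $A$ of type {\rm III} has multiplicity one. For each $\tau\in\sT(A)$ choose a partner $B_\tau$ of $A$ in the genus $\tau$. Then
$$|\FM(A)|\;=\;\sum_{\tau\in\sT(A)}|\Cl_0(B_\tau)|.$$
\end{theorem}

\begin{proof}
Set $B:=B_\tau$. By Theorem \ref{eichler} we can identify the genus of $B$ with $\Cl(B)$.
We must show that the partners of $B$ in this genus form the subgroup $\Cl_0(B)$.

Let $B'$ be such a partner, and let $\varphi:B'\to B$ and $(P,Q,\mu,u,\psi)$ be given by Theorem \ref{main1}.
We take $Q=0$ and $u=1$ for almost all $\ell$. As $B'_\ell\simeq B_\ell$, cancellation gives an isomorphism $j:\wh Q\to Q$.
Then $\chi_\ell:=\psi\,(1_P\oplus j^{-1})$ is an isomorphism $B_\ell\to B'_\ell$, and
\begin{equation}\label{idele}
\varphi\chi_\ell\;=\;u\,(1_P\oplus\mu j^{-1}).
\end{equation}
Taking reduced norms shows that the class of $B'$ lies in $\Cl_0(B)$.

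Conversely, the last assertion of Theorem \ref{main1} and formula \eqref{idele} show that each generator of $\Cl_0(B)$ is the class of a partner of $B$.
The generators depend only on the objects $B_\ell$, so the same construction applies to every member of the genus, and it multiplies the class by the given generator.
The set of partners therefore contains the identity and is stable under multiplication by the generators. As $\Cl_0(B)$ is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i). We have $A_\ell=\bigoplus_{\mathfrak l\mid\ell}I_{\mathfrak l}$, where $\End(I_{\mathfrak l})$ is the completion $\sO_{\mathfrak l}$ of $\sO_F$.
The Rosati involution is trivial, so $\wh I_{\mathfrak l}$ is quasi-isomorphic to $I_{\mathfrak l}$.
The two are isomorphic if and only if some composition $I_{\mathfrak l}\to\wh I_{\mathfrak l}\to I_{\mathfrak l}$ is a unit,
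that is, if and only if $\mathfrak l$ is not one of the $s$ primes in the statement.

By Lemma \ref{alladm}, the $\mathfrak l$-part of an element of $\sT_\ell(A^m)$ can be any of the objects $I_{\mathfrak l}^{\,a}\oplus\wh I_{\mathfrak l}^{\,m-a}$ with $0\leq a\leq m$.
Hence $|\sT(A^m)|=(m+1)^s$.
The determinant maps the automorphism group of each of these objects onto $\sO_{\mathfrak l}^\times$.
Thus $\Cl_0(B_\tau)=\Cl(B_\tau)=\Cl(F)$ for every $\tau$, and we apply Theorem \ref{count}.

(ii). Write $A_\ell=\bigoplus_{\mathfrak l\mid\ell}I_{\mathfrak l}$, where $\mathfrak l$ again runs over primes of $F$.
The principal polarization restricts to a symmetric isomorphism $I_{\mathfrak l}\to\wh I_{\mathfrak l}$.
If $\mathfrak l$ does not split in $Z$, then $I_{\mathfrak l}$ is indecomposable.
Otherwise it is the sum of two indecomposable objects that are dual to each other and not quasi-isomorphic.
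An admissible summand $Q$ of $A_\ell^m$ is quasi-isomorphic to its dual, so it is a sum of copies of the $I_{\mathfrak l}$.
Hence it has a symmetric isomorphism $j_0:\wh Q\to Q$, and $\sT(A^m)$ has one element.

For $\mu$ and $j$ as in the definition of a discriminant, we have $\mu j^{-1}=(\mu j_0^{-1})(j_0j^{-1})$.
The element $1_P\oplus\mu j_0^{-1}$ is special by Lemma \ref{formulas}(ii) and Proposition \ref{diag}, while $1_P\oplus j_0j^{-1}$ is an automorphism.
So $\Cl_0(A^m)$ is generated by the determinants of the special elements, which fill up the groups $(F\otimes\rqq_\ell)^\times$.
Since $\Cl(A^m)=\Cl(Z)$, the subgroup $\Cl_0(A^m)$ is the image of $\Cl(F)$.
\end{proof}

\end{document}
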